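# A short proof of Johnson-Freyd's theorem on integrating out the higher modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $s$ be a polynomial with nonsingular top part. Johnson-Freyd proved that every filtered splitting of the projection onto the Jacobian ring of $s$ identifies that ring with the degree-zero Batalin–Vilkovisky homology of $s$, and he gave a formula for the resulting reduction map. We prove the full theorem from the Nullstellensatz, Cramer's rule and the invertibility of unitriangular matrices. The proof uses no homological algebra and no theory of regular sequences or Cohen–Macaulay rings.

## 1. The theorem

Let $A=\mathbb C[x_1,\dots,x_n]$, and let $A_{\le k}$ be the space of polynomials of degree at most $k$ (zero if $k<0$). Let $s\in A$ have degree $d\ge1$ and top homogeneous part $s^{(d)}$. Put

$$e=d-1,\qquad g_i=\partial_i s^{(d)},\qquad p_i=\partial_i s,\qquad D_i=\partial_i+p_i ,$$

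where $\partial_i=\partial/\partial x_i$ and polynomials act on $A$ by multiplication.

We say that $s$ has *nonsingular top part* if $s^{(d)}$ defines a smooth projective hypersurface. By Euler's identity, this means that $g_1,\dots,g_n$ have no common zero in $\mathbb C^n\setminus\{0\}$.

The theorem involves only degrees $0$ and $1$ of the classical and quantum Batalin–Vilkovisky (BV) complexes. Let $V=\bigoplus_i A\,\xi_i$. For $v=\sum_i a_i\xi_i\in V$, set

$$\partial_{\rm cl}v=\sum_i p_ia_i,\qquad \operatorname{div}v=\sum_i\partial_ia_i,\qquad \partial_{\rm BV}v=\partial_{\rm cl}v+\operatorname{div}v=\sum_iD_ia_i .$$

The Jacobian ring $Q=\mathcal O(\{\mathrm ds=0\})$ and the degree-zero BV homology $H$ come with projections

$$\tau:A\to Q=A\Big/\sum_ip_iA,\qquad \tilde\tau:A\to H=A\Big/\sum_iD_iA .$$

We filter these spaces by

$$Q_{\le k}=\tau(A_{\le k}),\qquad H_{\le k}=\tilde\tau(A_{\le k}),\qquad V_{\le k}=\bigoplus_iA_{\le k-e}\,\xi_i .$$

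A linear map is *filtered* if it does not increase filtration degree.

**Theorem** ([JF, Theorem 3.4]). *Suppose that $s$ has nonsingular top part. Let $\varphi:Q\to A$ be any filtered linear map with $\tau\varphi=\mathrm{id}$.*

**(a)** *There is a unique isomorphism $\theta:Q\to H$ under which $\varphi$ also splits $\tilde\tau$, meaning that $\tilde\tau\varphi\theta^{-1}=\mathrm{id}$. It satisfies $\theta(Q_{\le k})=H_{\le k}$ for all $k$.*

**(b)** *There is a filtered linear map $\eta:A\to V$ with $\partial_{\rm cl}\eta=\mathrm{id}-\varphi\tau$.*

**(c)** *For every such $\eta$, the operator $\operatorname{div}\eta$ lowers degree by at least $d$, and*

$$\theta^{-1}\tilde\tau(f)=\tau(\mathrm{id}+\operatorname{div}\eta)^{-1}f=\sum_{0\le m\le(\deg f)/d}\tau(-\operatorname{div}\eta)^mf. \tag{1}$$

**The sign in (1).** In [JF] the formula is printed with $\mathrm{id}-\operatorname{div}\eta$. That version is correct for the opposite convention $\partial_{\rm cl}\eta=\varphi\tau-\mathrm{id}$, and it then follows from (1) by replacing $\eta$ with $-\eta$. Both conventions appear in [JF, §3.10].

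With the convention in (b), the sign must be as in (1). Take $n=1$ and $s=-x^2/2$. Then $\partial_{\rm BV}(x\xi)=1-x^2$, so $\tilde\tau(x^2)=\tilde\tau(1)$. On the other hand, $\eta(x^2)=-x\xi$ is forced, so $\operatorname{div}\eta(x^2)=-1$.

## 2. Previous proofs and what is new

Johnson-Freyd's proof [JF, §3.13] quotes the acyclicity of the Koszul complex of a complete intersection. It then applies the homological perturbation lemma three times, once in reverse. It reaches an arbitrary $\varphi$ by comparing the dimensions of two affine spaces of splittings.

The closest other results that I know are the following.

- The method of comparing the cokernel of commuting twisted derivatives with the quotient by their leading terms goes back to Dwork [D]. Adolphson and Sperber [AS, Theorem 3.8] obtain a basis for the $p$-adic analogue of $H$. They assume that the $g_i$ form a regular sequence and use a spectral sequence.
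- Assaad [A, §5.1] gives a reduction to the Jacobian algebra of the top part, using Koszul acyclicity and perturbation series.
- Basalaev [B, §3.3] has the most direct construction. For quasihomogeneous $s$, he intertwines the classical and quantum differentials by $p^\alpha b\mapsto(p+z\partial)^\alpha b$, where $b$ runs over representatives of a basis of $Q$. He obtains the independence of the $p^\alpha b$ by quoting that the $p_i$ form a regular sequence. We use the same two families in §3.2, for inhomogeneous $s$.

To get from smoothness to the theorem, each of these routes needs two results of commutative algebra. The first is Macaulay's theorem that $n$ forms of positive degree in $n$ variables with no nontrivial common zero are a regular sequence. The second is that a regular sequence has an acyclic Koszul complex, or makes $A$ free over $\mathbb C[g_1,\dots,g_n]$ (see [S, §3]).

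The contribution of this note is a proof that needs neither of these results and no perturbation lemma. It has two ingredients.

1. **A direct proof of freeness (Lemma 2).** The statement is classical. We prove it by replacing $g_i$ with $g_i+x_i^N$, for which it is obvious, and returning to $g_i$ by Cramer's rule. Adding high powers of the variables is a device from the elementary proof that the local multiplicity of a holomorphic map equals its index [AGV, Chapter 5], whose idea is credited there to Kushnirenko. Here no degree theory or counting of roots is needed. I have not seen the device used in this way.
2. **A single identity, (4) below.** Together with an equality of dimensions, it gives the isomorphism, its compatibility with the filtrations and the reduction formula, for all $\varphi$ and $\eta$ at once.

The steps compare as follows.

| Step | In [JF] | Here |
|---|---|---|
| Relations among the $g_i$ | Koszul acyclicity, quoted | Lemma 2, proved |
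| From $s^{(d)}$ to $s$ | Perturbation lemma | A unitriangular matrix |
| Homotopy for arbitrary $\varphi$ | Reverse perturbation and a count of splittings | An explicit formula |
| From $Q$ to $H$ | Perturbation lemma | A unitriangular matrix and identity (4) |

Section 3 is the entire proof.

## 3. Proof

We use multi-index notation, so $g^\alpha=g_1^{\alpha_1}\cdots g_n^{\alpha_n}$ and $|\alpha|=\sum_i\alpha_i$ for $\alpha\in\mathbb Z_{\ge0}^n$.

If $d=1$, some $p_i$ is a nonzero constant $c$. Both $c$ and $c+\partial_i$ are invertible on $A$, so $Q=H=0$. The theorem is then immediate, with $\eta(f)=c^{-1}f\xi_i$ in (b). From now on $d\ge2$, so $e\ge1$.

### 3.1. Two lemmas

**Lemma 1.** *Let $(v_\lambda)$ be a basis of $A$ consisting of homogeneous polynomials, and let $v'_\lambda=v_\lambda+(\text{terms of lower degree})$. For each $k$, the $v'_\lambda$ of degree at most $k$ form a basis of $A_{\le k}$. In particular, $(v'_\lambda)$ is a basis of $A$.*

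*Proof.* Order the basis of $A_{\le k}$ by degree. The transition matrix is unitriangular. ∎

Let $I=(g_1,\dots,g_n)$. Since $I$ is homogeneous, we can choose homogeneous polynomials $b_j$ whose classes form a basis of $A/I$. Let $B$ be their span, so that $A=B\oplus I$.

**Lemma 2.** *The products $g^\alpha b_j$ form a basis of $A$.*

*Proof.* A homogeneous $f$ can be written as $b+\sum_ig_if_i$, with $b\in B$ and each $f_i$ homogeneous of smaller degree than $f$. By induction on degree, the products span $A$.

The ideal $I^2$ vanishes only at the origin. By the Nullstellensatz, there is an $N>e$ with $x_i^N\in I^2$ for all $i$. Put

$$h_i=g_i+x_i^N,\qquad J=(h_1,\dots,h_n)\subseteq I .$$

Write $x_i^N=\sum_l M_{il}\,g_l$ with $M_{il}\in I$. As column vectors, $h=(1+M)g$. Let $u=\det(1+M)$. Cramer's rule gives $ug=\operatorname{adj}(1+M)\,h$, so

$$uI\subseteq J,\qquad u\equiv1\pmod I. \tag{2}$$

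Let $W$ be the span of the monomials $x^\beta$ with all $\beta_i<N$. For such $\beta$, the leading term of $h^\alpha x^\beta$ is $x^{N\alpha+\beta}$, and every monomial arises in this way exactly once. By Lemma 1, the $h^\alpha x^\beta$ form a basis of $A$. Hence $J^r=\bigoplus_{|\alpha|\ge r}h^\alpha W$ for every $r\ge0$. It follows that, for $a_\alpha\in A$,

$$\sum_{|\alpha|=r}h^\alpha a_\alpha\in J^{r+1}\quad\Longrightarrow\quad\text{every }a_\alpha\in J. \tag{3}$$

Indeed, write $a_\alpha\equiv w_\alpha\pmod J$ with $w_\alpha\in W$. Then $\sum_{|\alpha|=r}h^\alpha w_\alpha\in J^{r+1}$, which forces every $w_\alpha=0$.

Now suppose that $\sum_\alpha g^\alpha c_\alpha=0$, with the $c_\alpha\in B$ not all zero. Let $r$ be the least value of $|\alpha|$ for which $c_\alpha\ne0$. Then $\sum_{|\alpha|=r}g^\alpha c_\alpha\in I^{r+1}$. Since $h_i\equiv g_i\pmod{I^2}$, we also have

$$\sum_{|\alpha|=r}h^\alpha c_\alpha\in I^{r+1}.$$

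By (2), multiplying this sum by $u^{r+1}$ puts it in $J^{r+1}$. By (3), $u^{r+1}c_\alpha\in J\subseteq I$ whenever $|\alpha|=r$. Since $u\equiv1\pmod I$, all these $c_\alpha$ lie in $B\cap I=0$. This contradicts the choice of $r$. ∎

### 3.2. The classical and quantum bases

Let $L=(L_1,\dots,L_n)$ be either $(p_1,\dots,p_n)$ or $(D_1,\dots,D_n)$. In both cases the $L_i$ commute, since $[D_i,D_l]=\partial_i\partial_ls-\partial_l\partial_is=0$. In both cases, too,

$$L^\alpha b_j=g^\alpha b_j+(\text{terms of lower degree}).$$

By Lemmas 1 and 2, the $L^\alpha b_j$ of degree at most $k$ form a basis of $A_{\le k}$, for every $k$.

Applying $L_i$ to $L^\alpha b_j$ raises $\alpha_i$ by one. Therefore $\sum_iL_iA$ is exactly the span of the $L^\alpha b_j$ with $\alpha\ne0$. Consequently:

> **(∗)** The classes of the $b_j$ of degree at most $k$ form a basis of $Q_{\le k}$, and they also form a basis of $H_{\le k}$.

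### 3.3. Proof of the theorem

**Part (b).** The $p^\alpha b_j$ with $\alpha\ne0$ form a basis of $\ker\tau$. For each such $\alpha$, let $i$ be the first index with $\alpha_i>0$, and define

$$\sigma(p^\alpha b_j)=(p^\alpha/p_i)\,b_j\,\xi_i .$$

Then $\sigma:\ker\tau\to V$ satisfies $\partial_{\rm cl}\sigma=\mathrm{id}$. By §3.2, it maps $\ker\tau\cap A_{\le k}$ into $V_{\le k}$. The map $\mathrm{id}-\varphi\tau$ is filtered and takes values in $\ker\tau$. So $\eta=\sigma(\mathrm{id}-\varphi\tau)$ has the required properties.

**Parts (a) and (c).** The condition in (a) forces $\theta=\tilde\tau\varphi$, which proves uniqueness. Define $\theta$ by this formula, and let $\eta$ be any map as in (b).

Since $\eta(A_{\le k})\subseteq V_{\le k}$, we have $\operatorname{div}\eta(A_{\le k})\subseteq A_{\le k-d}$. Thus $T=\mathrm{id}+\operatorname{div}\eta$ is an automorphism of each $A_{\le k}$, with inverse $\sum_{0\le m\le k/d}(-\operatorname{div}\eta)^m$.

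The equation $\partial_{\rm cl}\eta=\mathrm{id}-\varphi\tau$ says that $T=\varphi\tau+\partial_{\rm BV}\eta$. Applying $\tilde\tau$ gives

$$\boxed{\ \tilde\tau\,T=\theta\,\tau\ } \tag{4}$$

Evaluating (4) on $A_{\le k}$ gives $H_{\le k}=\theta(Q_{\le k})$. By (∗), the spaces $Q_{\le k}$ and $H_{\le k}$ have the same finite dimension. So $\theta:Q_{\le k}\to H_{\le k}$ is bijective for every $k$, which proves (a). Identity (4) now reads $\theta^{-1}\tilde\tau=\tau T^{-1}$, which is (1). ∎

## 4. Further consequences

Nothing in this section is needed for the theorem. We keep $d\ge2$.

**Dimension.** Counting the basis of Lemma 2 by degree gives

$$\sum_jt^{\deg b_j}=\frac{(1-t^e)^n}{(1-t)^n}=(1+t+\dots+t^{d-2})^n .$$

Hence $\dim Q=\dim H=\dim A/I=(d-1)^n$, without Bézout's theorem.

**The generic monomial basis** ([JF, Theorem 3.8]). *For generic $s^{(d)}$, the classes of the monomials $x^\beta$ with all $\beta_i<d-1$ form a basis of $H$.*

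*Proof.* Let $m=n(d-2)+1$. Require that these monomials span $A/I$ in each degree $0,\dots,m$. This is a finite set of maximal-rank conditions on matrices depending polynomially on $s^{(d)}$, so it defines a Zariski-open set. The set is nonempty because it contains $\sum_ix_i^d$.

None of the listed monomials has degree $m$. On this open set, therefore, $I$ contains all forms of degree at least $m$. So the top part is nonsingular, and the $(d-1)^n$ listed monomials span $A/I$. By the dimension formula they are a basis of $A/I$. Take them as the $b_j$ and apply (∗). ∎

**A weaker hypothesis.** In [JF, Remark 3.14] it is suggested that the theorem should hold whenever the critical locus is finite and has no points at infinity. Our proof gives this when points at infinity are defined by homogenizing each equation $p_i=0$ in its own degree.

Precisely, suppose that $p_i$ has degree $e_i\ge1$ and leading form $g_i$, and that these $g_i$ have no common zero except the origin. Give $\xi_i$ degree $e_i$. Then the theorem holds with $d$ replaced by $1+\min_ie_i$ in (c). The only other change in the proof is to take $N>\max_ie_i$ in Lemma 2. This covers, for example, $s=x^4+y^3+xy$, whose top part is singular.

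## References

[A] O. J. Assaad, *Correlated Gaussian moments determine polynomials up to orthogonal equivalence*, arXiv:2608.14475 (2026).

[AGV] V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko, *Singularities of Differentiable Maps*, Vol. I, Birkhäuser, 1985.

[AS] A. Adolphson and S. Sperber, *Exponential sums on $\mathbf A^n$*, arXiv:math/9908176.

[B] A. Basalaev, *Elements of Saito theory via Batalin–Vilkovisky algebras*, arXiv:2601.00132 (2026).

[D] B. Dwork, *On the zeta function of a hypersurface*, Publ. Math. IHÉS **12** (1962), 5–68.

[JF] T. Johnson-Freyd, *Homological perturbation theory for nonperturbative integrals*, arXiv:1206.5319.

[S] R. P. Stanley, *Invariants of finite groups and their applications to combinatorics*, Bull. Amer. Math. Soc. (N.S.) **1** (1979), 475–511.
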